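\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{A Guaranteed Yield of Displaced Vertices in Higgs Decays to a Hidden Valley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the Higgs decays into a confining hidden valley, the number of displaced vertices depends on unknown hadronization dynamics. We show that flavor symmetry alone bounds it from below. For any flavor group and any even number $n$ of v-pions, the state least likely to give a vertex is a totally symmetric singlet. For $SU(N)$ flavor with unstable diagonal pions, the largest possible probability of no vertex falls as $n^{-(N-1)/2}$, and we find its exact coefficient for every $N$. The one-vertex rate is always at least half the Poisson estimate. For $N\ge3$ and $n\ge4$ we also bound the two-vertex rate from below.
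\end{abstract}

\maketitle

Run 2 of the LHC produced about eight million Higgs bosons in each of ATLAS and CMS, so a branching fraction of $10^{-4}$ amounts to some 800 decays. Strassler and Zurek \cite{SZ} pointed out that rare Higgs decays could be found through displaced vertices, and that hidden valleys \cite{hidval} supply such decays naturally. They estimated the inclusive rate into v-hadrons and the exclusive rate into two unstable v-pions. Final states with many v-hadrons, some of them stable and invisible, were discussed only qualitatively.

These final states are now sought. CMS limits on Higgs decays to dark showers reach $2\times10^{-3}$ \cite{CMS1} and $10^{-4}$ \cite{CMS2} in benchmark models \cite{bench}. Such predictions rest on a hadronization model, whose uncertainty is estimated by varying its parameters \cite{unc}. The possible numbers of unstable species have recently been classified \cite{BCDK}. Counting species, however, fixes only the mean number of unstable pions. It does not say how many events have one or two of them, and no parameter variation can show that the least favorable case has been reached.

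Here we find the least favorable case. We leave the multiplicity and momenta of the pions arbitrary, and optimize over every flavor wave function that the symmetry allows. The closest earlier results are the isospin bounds for ordinary pions \cite{Pais,Dev} and the coherent isosinglet of Horn and Silver \cite{HS}, familiar from disoriented chiral condensates \cite{DCC}. That work concerns $SU(2)$, for which we claim nothing essentially new. Our method applies to any compact group.

We first treat a general flavor group, and then solve the standard $SU(N)$ benchmark. We next turn to events with two vertices, and end with some extensions and the implications for searches.

\subsection{Flavor symmetry and the vertex count}

Let the v-sector have a compact flavor group $G$, with the v-pions in a real irreducible representation $V$ of dimension $d$. The unstable species span a subspace $W$ of dimension $k$, with $0<k<d$ and projector $P$. We make two assumptions.

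First, the Higgs couples to a $G$-singlet operator, and flavor breaking matters only for the late decays. In the model of \cite{SZ} the Higgs mixes with the scalar that gives the v-quarks their masses, so its coupling is automatically invariant under the flavor group that those masses preserve.

Second, at given kinematics, pion $i$ yields a reconstructed vertex with probability $\epsilon_i$ if it is unstable, independently of the others. The lifetime, boost and detector response are all contained in $\epsilon_i$. If the unstable species have different efficiencies, one may use the smallest.

Let all strong decays finish, fix the number $n$ and the momenta of the pions, and trace over any other particles. These operations commute with $G$. The pions are therefore left with a flavor density matrix $\rho$ that commutes with $g^{\otimes n}$ for all $g\in G$. Nothing else about $\rho$ will be used. The probability of no vertex is
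\begin{equation}
\Pr\nolimits_0=\Tr\,\rho\bigotimes_{i=1}^n M_i ,\qquad M_i=1-\epsilon_iP .
\end{equation}
By Schur's lemma each pion is unstable with probability $p=k/d$, so the mean number of vertices is $\mu=p\sum\epsilon_i$. Independent flavors would give $\Pr_0=\prod(1-p\epsilon_i)$.

We write $\eta_i=\epsilon_i(2-\epsilon_i)$, $H=\sum\eta_i$ and $m=\lfloor n/2\rfloor$. The Haar average is $\E_g$. The uniform averages over the unit spheres of $V$ and of the stable subspace $W^\perp$ are $\langle\cdot\rangle_V$ and $\langle\cdot\rangle_\perp$.

\subsection{The darkest final state}

For a common efficiency $\epsilon>0$, let $\Lambda_n$ be the largest $\Pr_0$ among invariant states. Define
\begin{align}
b_m(\eta)&=\langle(1-\eta|Px|^2)^m\rangle_V={}_2F_1(-m,\tfrac k2;\tfrac d2;\eta),\\
C&=\sup_\varphi\,\langle\varphi\rangle_\perp/\langle\varphi\rangle_V ,\label{C}
\end{align}
where $\varphi\ge0$ runs over continuous, even, $G$-invariant functions on the sphere. We will show that for $n=2m$
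\begin{equation}\label{main}
b_m\le\Lambda_n\le C\,b_m ,\qquad \lim_{m\to\infty}\Lambda_n/b_m=C ,
\end{equation}
and that $\Lambda_n$ is attained by a totally symmetric flavor singlet. The upper bound also holds for odd $n$. For unequal efficiencies we will find
\begin{equation}\label{uneq}
\Pr\nolimits_0\le C\;{}_1F_1(\tfrac k2;\tfrac d2;-\tfrac H2).
\end{equation}

Since $\rho$ is invariant, $\Pr_0=\Tr\rho A$ with
\[
A=\E_g\bigotimes_i g^{-1}M_i\,g .
\]
This operator is real, symmetric and nonnegative. Its top eigenspace is $G$-invariant, so its largest eigenvalue is the largest possible $\Pr_0$.

An eigenvalue can be bounded using any norm. For a real tensor, we use the least value of $\sum|c_j|$ among its expansions $\sum_jc_j\,x_{j1}\otimes\dots\otimes x_{jn}$ in products of unit vectors. The operator $A$ maps such a product to an average of products, whose norm is at most $\E_g\prod_i|M_igx_i|$. With $t_x=|Pgx|^2$ we have $|M_igx|^2=1-\eta_it_x$. Applying this to the top eigenvector gives
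\[
\Pr\nolimits_0\le\max_{x_1,\dots,x_n}\E_g\prod_i(1-\eta_it_{x_i})^{1/2}.
\]
For equal efficiencies, use the inequality of arithmetic and geometric means. For unequal ones, use $1-z\le e^{-z}$ and the convexity of the exponential. The results are, respectively,
\begin{equation}\label{class}
\Pr\nolimits_0\le\max_x\E_g(1-\eta t_x)^m,\quad
\Pr\nolimits_0\le\max_x\E_ge^{-Ht_x/2}.
\end{equation}
In words, $n$ pions in any invariant state do at least as well as $m$ identical pairs drawn from a randomly oriented classical condensate.

Now fix a unit vector $x$ and an integer $j\ge0$, and take $\varphi(y)=\E_g(gx\cdot y)^{2j}$ in (\ref{C}). Then $\langle\varphi\rangle_\perp=\gamma_j\E_g(1-t_x)^j$, with $\gamma_j$ independent of $x$. Also $\langle\varphi\rangle_V$ is independent of $x$, and equals the average of $\langle\varphi\rangle_\perp$ over $x$. Hence
\[
\E_g(1-t_x)^j\le C\,\langle(1-|Py|^2)^j\rangle_V .
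\]
Both functions in (\ref{class}) are series in $1-t$ with nonnegative coefficients. This proves the upper bounds in (\ref{main}) and (\ref{uneq}).

For the lower bounds take $n=2m$ and the symmetric singlet $\psi=\langle\sqrt{\varphi(x)}\,x^{\otimes n}\rangle_V$. It has
\[
\Pr\nolimits_0=\frac{\langle\sqrt{\varphi(x)\varphi(y)}\,(x\cdot My)^n\rangle}
{\langle\sqrt{\varphi(x)\varphi(y)}\,(x\cdot y)^n\rangle},
\]
with $x$ and $y$ averaged over the sphere of $V$. For $\varphi=1$, averaging over $y$ first gives $b_m$. As $n\to\infty$, the weight $(x\cdot My)^n$ concentrates on $x=\pm y\in W^\perp$. It does so uniformly, because it is invariant under rotations of $W^\perp$. The weight $(x\cdot y)^n$ likewise concentrates uniformly on $x=\pm y\in V$. Thus $\Pr_0/b_m\to\langle\varphi\rangle_\perp/\langle\varphi\rangle_V$, which completes (\ref{main}). The limit holds even if $C$ is infinite.

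To identify the extremal state we borrow an argument from the theory of random matrix products \cite{prad}. Let $X_r$ be a product of $r$ independent matrices $g^{-1}Mg$, so that $A^r=\E X_r^{\otimes n}$. Let $\Omega=\langle x^{\otimes n}\rangle_V$. Then
\[
\Lambda_n^r\le\E\|X_r\|^n\le c\,\E\langle|X_rx|^n\rangle_V=c'\,\Omega\cdot A^r\Omega ,
\]
with $c$ and $c'$ independent of $r$. Letting $r\to\infty$ shows that $\Omega$ overlaps the top eigenspace. Its projection onto that space is a symmetric singlet, since $A$ commutes with permutations and with $G$. A contact coupling of the Higgs to the corresponding invariant polynomial in the pion field produces this state, so Bose statistics and angular momentum do not exclude it.

\subsection{Models with unstable diagonal pions}

In the usual benchmark \cite{unc,BCDK}, $G=SU(N)$ and $V$ consists of the traceless Hermitian matrices, with $|x|^2=\Tr x^2$. The diagonal pions decay, so $d=N^2-1$ and $k=N-1$. The two-flavor model of \cite{SZ} is the case $N=2$. We will show that
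\begin{equation}\label{CN}
C=\frac{k!\,(2\pi)^{k/2}}{2\sqrt N}\,\frac{\Gamma(\frac{d-k}2)}{\Gamma(\frac d2)} .
\end{equation}
This gives $C=1$, $2\pi/3\sqrt3$ and $1.515$ for $N=2$, 3 and 4. At $\epsilon=1$,
\begin{equation}\label{SUN}
\Pr\nolimits_0\le\frac{k!\,(2\pi)^{k/2}}{2\sqrt N}\,
\frac{\Gamma(m+\frac{d-k}2)}{\Gamma(m+\frac d2)}
\sim\frac{k!}{2\sqrt N}\Big(\frac{4\pi}n\Big)^{k/2},
\end{equation}
and neither the power nor its coefficient can be improved.

Let $f_N(x)$ be the probability density at the origin of the first $k$ diagonal entries of $UxU^\dagger$, with $U$ Haar distributed (see \cite{CZ} for this distribution). In orthonormal coordinates on $W$ the density is $f_N/\sqrt N$. For invariant $\varphi$, evaluating $\langle\varphi(x)\delta(Px)\rangle_V$ in two ways gives
\[
\frac{\Gamma(\frac d2)}{\pi^{k/2}\Gamma(\frac{d-k}2)}\langle\varphi\rangle_\perp=\frac{\langle\varphi f_N\rangle_V}{\sqrt N}.
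\]
So $C$ is fixed by the supremum of $f_N$ on the unit sphere, and we may assume that the eigenvalues $x_1>\dots>x_N$ are distinct. Equation (\ref{CN}) follows from the inequality
\begin{equation}\label{slice}
f_N(x)\le\frac{k!}{2\|x\|^k},\quad
\|x\|\equiv\max\Big(\frac{|x|}{\sqrt2},\,\max_i|x_i|\Big),
\end{equation}
which is saturated as $x\to\mathrm{diag}(1,0,\dots,0,-1)$. This is a matrix analogue of Webb's theorem on sections of a simplex \cite{Webb}. We have not found it in the literature, and prove it by induction on $N$. For $N=2$ it is an equality.

\emph{A recursion.} Let $v$ be a random unit vector in $\mathbb C^N$. The numbers $p_i=|v_i|^2$ are uniform on the simplex. Let $x'$ be the compression of $x$ to $v^\perp$. Then
\begin{equation}\label{rec}
f_N(x)=\E\,[\delta(x\cdot p)\,f_{N-1}(x')],\qquad x\cdot p=\textstyle\sum x_ip_i .
\end{equation}
The eigenvalues $\xi_j$ of $x'$ solve $\sum_i p_i/(\xi-x_i)=0$. They have density $k!\,\Delta(\xi)/\Delta(x)$ on the region $x_j\ge\xi_j\ge x_{j+1}$, where $\Delta$ is the Vandermonde product \cite{Bar}. It follows that
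\begin{equation}\label{A}
f_N(x)\le k!\Big/\prod_{i>1}(x_1-x_i).
\end{equation}
To see this, insert the same bound for $f_{N-1}$ in (\ref{rec}), use the delta function to fix $\xi_1$, and drop the condition $x_2\le\xi_1\le x_1$. The remaining integral is the normalization of the density one level down. If $x_2\le0$, the dropped condition holds automatically and $\xi_2\le0$, so (\ref{A}) is an equality. This proves the saturation claimed above.

We will also use a formula obtained by integrating over the scale of $E$. For $\ell_i>0$ and any $\chi$ homogeneous of degree zero,
\begin{equation}\label{hom}
\E\,\frac{\delta(x\cdot p)\chi(p)}{(\ell\cdot p)^k}
=k\int_{E\ge0}\!\delta(x\cdot E)\chi(E)e^{-\ell\cdot E}dE .
\end{equation}

\emph{No dominant eigenvalue.} Suppose $|x|=1$ and all $a_i=x_i^2\le\frac12$. When $x\cdot p=0$ we have $|x'|^2=c\cdot p$, with $c_i=1-2a_i$. By (\ref{rec}) and the induction hypothesis, it suffices to show that
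\[
J\equiv\E\,[\delta(x\cdot p)(c\cdot p)^{-\beta}]\le\sqrt2\,k,\qquad\beta=\tfrac{k-1}2 .
\]
A Feynman parameter $r$, with density proportional to $r^{\beta-1}(1-r)^\beta$, turns $(c\cdot p)^{-\beta}$ into the mean of $(\ell\cdot p)^{-k}$, where $\ell_i=1-2ra_i$. By (\ref{hom}), $J=k\,\E_rZ$ with
\[
Z=\int\frac{dz}{2\pi}\prod_i\frac1{\ell_i-izx_i}
\le\prod_i\ell_i^{-(1-a_i)}\Phi(1/a_i)^{a_i}.
\]
Here we have used H\"older's inequality with exponents $1/a_i$, as in Ball's cube-slicing argument \cite{Ball} and its simplex versions \cite{MTTT}, and
\[
\Phi(q)=\frac{\sqrt q\;\Gamma(\frac{q-1}2)}{2\sqrt\pi\,\Gamma(\frac q2)} .
\]
For $q\ge2$ we have $\Phi(q)\le\sqrt2\,(1-1/q)^{q-1}$. Indeed, the two sides agree at $q=2$, and the logarithmic derivative of the right side minus that of the left is
\[
\int_0^\infty\!du\,e^{-qu}\Big[\frac{e^{2u}}{e^u+1}+\frac12-\frac{e^u-1}u\Big].
\]
This is nonnegative, because $(e^u-1)/u\le(e^u+1)/2$ and $e^{2u}/(e^u+1)\ge e^u/2$. Next, the inequality of arithmetic and geometric means gives
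\[
\frac{\ell_i}{1-a_i}=\frac{(1-2a_i)+a_i(2-2r)}{1-a_i}\ge(2-2r)^{a_i/(1-a_i)} .
\]
Since $\sum a_i=1$, we obtain $Z\le1/[\sqrt2(1-r)]$. The mean of $1/(1-r)$ is 2, so $J\le\sqrt2k$.

\emph{One dominant eigenvalue.} Otherwise, after rescaling and possibly changing sign, the eigenvalues are $1$ and $-y_i$, with
\[
y_1>\dots>y_k,\qquad \textstyle\sum y_i=1,\qquad\sum y_i^2<1 .
\]
Let $D(\tau)=\prod(1+\tau y_i)$. If $D(1)\ge2$, then (\ref{A}) proves (\ref{slice}). So assume $D(1)<2$. This forces $y_k<0<y_2$, and hence $k\ge3$. Because $\|x'\|\ge\xi_1$, it suffices to show that
\[
I\equiv k^{-1}\,\E\,[\delta(x\cdot p)\,\xi_1^{-(k-1)}]\le1 .
\]

Take $\tau>1$. By interlacing, $\xi_1<1/\tau$ requires all $1+\tau y_i>0$. Label the eigenvalue 1 by the index 0. The equation for the $\xi_j$ then shows that $\xi_1<1/\tau$ is equivalent to $\sum_ip_i/(1+\tau y_i)<p_0/(\tau-1)$. Use this condition as $\chi$ in (\ref{hom}), with $\ell_i=1$, and eliminate $E_0=\sum y_iE_i$. The condition becomes
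\[
\sum_iE_i\,\frac{1+y_i}{1+\tau y_i}\,(\tau y_i-\tau+1)>0 .
\]
Absorbing the fraction into $E_i$ and integrating over the scale gives
\[
\E[\delta(x\cdot p)1_{\xi_1<1/\tau}]=k\frac{D(\tau)}{D(1)}\,\E\frac{1_{s>1-1/\tau}}{(1+\tau s)^k}.
\]
Here $s=\sum q_iy_i$, and $(q_1,\dots,q_k)$ is uniform on the simplex. At $\tau=1$ the same formula gives $\E\,\delta(x\cdot p)$.

While the factors of $D$ remain positive,
\[
\frac d{d\tau}\ln\frac{D(\tau)}{1+\tau}
=\frac\tau{1+\tau}\Big[1-\sum_i y_i^2\frac{1+\tau}{1+\tau y_i}\Big],
\]
and the bracket decreases with $\tau$. Since $D(1)/2<D(0)$, the bracket has become negative before $\tau=1$. Therefore $D(\tau)/D(1)\le(1+\tau)/2$ for $\tau\ge1$. Writing
$\xi_1^{-(k-1)}=1+(k-1)\int_1^\infty\tau^{k-2}1_{\xi_1<1/\tau}\,d\tau$,
we find $I\le\E[1_{s>0}F(s)]$, where
\[
F(s)=\frac1{(1+s)^k}+\frac{k-1}2\int_1^{1/(1-s)}\frac{\tau^{k-2}(1+\tau)}{(1+\tau s)^k}d\tau .
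\]

We now compare the density $\omega$ of $s$ with $\omega_0=(k-1)(1-s)^{k-2}$, which corresponds to $y=(1,0,\dots,0)$. We need the integral
\[
\int_s^1\frac{\omega_0(s')\,ds'}{(1+\tau s')^k}=\frac1{1+\tau}\Big(\frac{1-s}{1+\tau s}\Big)^{k-1}.
\]
Together with the substitution $z=\tau/(1+\tau s)$, it gives
\begin{align*}
K(s)&\equiv\int_s^1(s'-\tfrac1k)\,\omega_0\,ds'=\tfrac{k-1}k\,s(1-s)^{k-1},\\
\int_s^1(F-1)\,\omega_0\,ds'&=L(s)K(s),\\
L(s)&=\frac k2\int_{1/(1+s)}^1\frac{z^{k-1}dz}{1-sz}.
\end{align*}
The function $L$ is increasing, and $0\le L(s)\le1/[2(1-s)]$.

By the Brunn--Minkowski inequality, $\omega^{1/(k-2)}$ is concave on its support. Since $\omega_0^{1/(k-2)}$ is linear, the ratio $R=\omega/\omega_0$ is unimodal on $[0,1)$. For $s>y_2$ we have $\omega\propto(y_1-s)_+^{k-2}$, so $R$ peaks at some $s_*\le y_2$ and vanishes near $s=1$. Thus $(L-L(s_*))R'\le0$ everywhere. Two integrations by parts give
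\begin{align*}
\int_0^1(F-1)\omega\,ds&=\int_0^1LKR'\,ds\le L(s_*)\int_0^1KR'\,ds\\
&=L(s_*)\int_0^1(s-\tfrac1k)\,\omega\,ds .
\end{align*}
Let $\nu$ be the probability that $s<0$. Because $\E s=1/k$, the last integral lies between 0 and $\nu(|y_k|+1/k)$. Hence
\[
I\le1-\nu+\nu\,\frac{|y_k|+1/k}{2(1-y_2)} ,
\]
and it remains to check that $2y_2+|y_k|+1/k\le2$. For $k\ge4$, the condition $2y_2^2+y_k^2<1$ gives $2y_2+|y_k|<\sqrt3$, which suffices. For $k=3$, we have $y_1+y_2=1+|y_3|$, and $\sum y_i^2<1$ gives $|y_3|<\frac13$. Then $2y_2+|y_3|<\frac53$. This completes the proof of (\ref{slice}).

\subsection{Events with two vertices}

Many searches require two vertices. If the number of reconstructed vertices is $n_v$, then $\E z^{n_v}$ is $\Pr_0$ evaluated at efficiency $\epsilon(1-z)$. For any $0<z<1$ and any $r$, it follows that
\begin{equation}\label{tail}
\Pr(n_v\le r)\le z^{-r}\,C\,b_m\big(1-(1-\epsilon+\epsilon z)^2\big).
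\end{equation}
This again falls with the optimal power $n^{-k/2}$. At low efficiency or moderate multiplicity, however, we need a different argument.

Take the $SU(N)$ benchmark with $N\ge3$. Two given pions are both unstable with probability $\Tr\rho\,T$, where $T=\E_g(g^{-1}Pg)^{\otimes2}$ acts on that pair. The product of two adjoints decomposes as follows \cite{Cvit}. The antisymmetric part contains an adjoint $\mathsf F$ and a remainder $\mathsf X$, of dimension $d(d-3)/2$. The symmetric part contains a singlet, an adjoint $\mathsf D$, and representations $\mathsf S$ and $\mathsf A$ of dimensions $N^2(N\mp1)(N\pm3)/4$. On each of these, $T$ equals $w/\dim$, where $w$ is the trace of $P\otimes P$ on that subspace.

Diagonal matrices commute, so $w_{\mathsf F}=0$ and $w_{\mathsf X}=k(k-1)/2$. The singlet has $w_1=k/d$. The $\mathsf D$ component of $x\otimes y$ has squared norm $2N/(N^2-4)$ times that of the traceless part of $\{x,y\}/2$. Summing over a basis of $W$ gives $w_{\mathsf D}=2(N-1)/(N+2)$. Two conditions then fix $w_{\mathsf S}$ and $w_{\mathsf A}$. The symmetric weights sum to $k(k+1)/2$, and $\Tr[(P\otimes P)J_1\!\cdot\!J_2]=0$, where the generators $J$ are normalized by $J^2=N$. With
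\[
u=\frac1{(N+1)(N+2)},\qquad\alpha=1-\frac4{(N+2)(N+3)},
\]
the eigenvalues are
\[
\begin{array}{c|cccccc}
&1&\mathsf F&\mathsf D&\mathsf X&\mathsf A&\mathsf S\\ \hline
J_1\!\cdot\!J_2&-N&-\frac N2&-\frac N2&0&-1&1\\[2pt]
T/u&N+2&0&2&1&1+\frac2N&\alpha(1+\frac2N)
\end{array}
\]
Only the $\mathsf F$ channel forbids two vertices, and the pairs cannot all be in that channel once $n\ge4$. To see this, read from the table that
\[
T\ge\alpha u\,(1+2J_1\!\cdot\!J_2/N).
\]
Sum this over pairs and use $(\sum\epsilon_iJ_i)^2\ge0$. The result is
\begin{equation}\label{pairs}
\E\,[n_v(n_v-1)]\ge\alpha u\Big[\Big(\sum\epsilon_i\Big)^2-3\sum\epsilon_i^2\Big].
\end{equation}
For equal efficiencies the right side is $\alpha u\,\epsilon^2n(n-3)$. This is positive for all $n\ge4$, whereas the mean alone guarantees nothing until $n>N+1$.

The bound is optimal to within the factor $\alpha\ge13/15$. Totally antisymmetric singlets exist for $n=3,5,\dots,2N-1$ \cite{inv}. They contain only $\mathsf F$ and $\mathsf X$ pairs, and give exactly $u\epsilon^2n(n-3)$.

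We can turn (\ref{pairs}) into a probability. An event with $j$ unstable pions has at least two vertices with probability
\[
B_j=\sum_{l=2}^j(l-1)\,\epsilon^2(1-\epsilon)^{l-2}.
\]
The ratio $B_j/\binom j2$ is a weighted mean of a decreasing sequence, so it decreases with $j$. Applying (\ref{pairs}) at unit efficiency to the number $j$ then gives
\begin{equation}\label{two}
\Pr(n_v\ge2)\ge\alpha u\,\frac{n-3}{n-1}\,B_n .
\end{equation}
Suppose the Higgs decays only to pions and the decay conserves parity. Then $n=3$ is forbidden, and $n=2$ gives $\epsilon^2/(N+1)$. So $\Pr(n_v\ge2)\ge\alpha uB_4/3$ for every multiplicity distribution. For $N=3$ and small $\epsilon$ this floor is $13\epsilon^2/150$.

The table also sharpens the one-vertex bound at moderate $n$. The tensor $x\otimes x$ has singlet weight $1/d$ and $\mathsf D$ weight $2(N\Tr x^4-1)/(N^2-4)$. Its other weights follow from normalization and from the vanishing mean of $J_1\cdot J_2$. Therefore
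\[
\E_gt_x^2=\frac{N^2+6N+6+2N\Tr x^4}{N(N+1)(N+2)(N+3)} ,
\]
which also holds for $N=2$. Since $\Tr x^4\le\max x_i^2\le1-1/N$, we have $\E_gt_x^2\le\kappa p^2$ with
\[
\kappa=\frac{(N+1)(N^2+8N+4)}{N(N+2)(N+3)}<2 .
\]
For $N=3$, $\Tr x^4=\frac12$ and we may take $\kappa=\frac85$.

Both functions in (\ref{class}) have nonnegative second and nonpositive third derivatives. Each therefore lies below the convex parabola that meets it at $t=0$ and is tangent to it at $t=\kappa p$. Averaging these parabolas gives
\begin{align}
1-\Pr\nolimits_0&\ge\kappa^{-1}\big[1-(1-\kappa\eta p)^m\big],\label{mod}\\
1-\Pr\nolimits_0&\ge\kappa^{-1}\big(1-e^{-\kappa pH/2}\big)\ge\tfrac12\big(1-e^{-\mu}\big).\label{half}
\end{align}
The second line holds for arbitrary efficiencies. Its factor $\frac12$ is the best that is valid for all $N$, as the two-pion singlet with $\epsilon=1$ shows when $N\to\infty$.

\subsection{More general final states}

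Baryons, glueballs and any other particles were traced out above, so they do not affect the bounds. If more species than the diagonal ones are unstable, the number of vertices can only increase. Equations (\ref{main}) and (\ref{class}) cover every other pattern of stable species in \cite{BCDK}, as well as orthogonal and symplectic flavor groups, although $C$ must then be evaluated and need not be finite.

For example, suppose only the pion along $\mathrm{diag}(N-1,-1,\dots,-1)$ decays. Webb's theorem \cite{Webb} states that, for traceless $x$ with $|x|=1$, the density of $x\cdot p$ at zero is at most $(N-1)/\sqrt2$, and that this is sharp. At $\epsilon=1$, Eq.~(\ref{main}) becomes
\[
\Pr\nolimits_0\le\sqrt{\frac{\pi(N-1)^3}{2N}}\;\frac{\Gamma(m+\frac{d-1}2)}{\Gamma(m+\frac d2)} ,
\]
again with the optimal coefficient. Here there is no analogue of (\ref{pairs}), because an antisymmetric singlet never contains two pions of the same species.

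The singlet assumption can also be relaxed. Suppose the flavor rotations of the production operator $O$ span a space of dimension $d_O$; for a v-quark bilinear, $d_O\le N^2$. Let $\sigma$ be the group average of $|O\rangle\langle O|$. The quantity $\langle gO|\sigma^{-1}|gO\rangle$ is independent of $g$ and averages to $d_O$, so $|O\rangle\langle O|\le d_O\sigma$. Symmetric hadronization preserves this inequality. The upper bounds on $\Pr_0$, and Eq.~(\ref{tail}), thus hold with an extra factor $d_O$, and the power of $n$ is unchanged.

\subsection{Implications}

The table below gives the probability of no unstable pion in the $SU(N)$ benchmark. The lower end of each range is $b_m$, which an allowed state attains. The upper end is the smaller of the bounds from (\ref{SUN}) and (\ref{mod}). The columns marked ``indep.'' assume independent flavors.
\begin{center}\footnotesize
\begin{tabular}{c|cc|cc}
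&\multicolumn{2}{c|}{$N=3$}&\multicolumn{2}{c}{$N=4$}\\
$n$&indep.&$\Lambda_n$&indep.&$\Lambda_n$\\ \hline
4&0.32&0.600&0.41&0.658--0.662\\
10&0.056&0.375--0.424&0.11&0.413--0.456\\
20&0.0032&0.230--0.280&0.012&0.238--0.361\\
40&$1\times10^{-5}$&0.130--0.158&$1\times10^{-4}$&0.115--0.176
\end{tabular}
\end{center}
Flavor correlations can raise the fraction of decays with no vertex by orders of magnitude. They cannot do comparable damage to the visible signal. By (\ref{half}),
\begin{equation}
\mathrm{Br}(h\to\text{vertex})\ge\tfrac12\,\mathrm{Br}(h\to\text{v-hadrons})\;\overline{1-e^{-\mu}},
\end{equation}
where the bar averages over multiplicity and momenta. By (\ref{pairs}), with three flavors and ten pions of equal efficiency, the mean number of vertex pairs is at least $53\%$ of its value for independent flavors. The inclusive branching fraction estimated in \cite{SZ} thus implies a definite minimum signal, without any estimate of exclusive channels.

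Symmetry does not determine the multiplicity or the spectrum, and a shower of pions too soft to reconstruct will still be missed. We therefore quote no new numerical limit on the Higgs branching fraction. The bounds also say nothing about sectors with no flavor symmetry. Where they apply, they need only the momenta and single-vertex efficiencies in each simulated event. A search that counts vertices could use them to report, next to its benchmark limit, one that holds for every flavor correlation compatible with the symmetry.

\end{document}
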